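# A short proof of the all-order expansion of the finite Hardy constants of power means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang recently proved that the best constant in the $N$-term Hardy inequality for a power mean has an asymptotic expansion to all orders in $1/(\log N+\kappa)$, locally uniformly and analytically in the exponent. We give a short, self-contained proof of the full theorem. It rests on two elementary bounds for the error made in one step of a recurrence. The proof also gives a factorial bound for the coefficients.

## 1. The theorem and what is new

Let $P_t(x_1,\dots,x_n)=(\frac1n\sum x_k^t)^{1/t}$, with $P_0$ the geometric mean. Write the exponent $t<1$ as $t=q/(1+q)$, where $q>-1$, and put
$$
\lambda_N(q)=\sup_{x_k>0}\frac{\sum_{n=1}^N P_t(x_1,\dots,x_n)}{\sum_{n=1}^N x_n},
\qquad \Lambda_*(q)=(1+q)^{(1+q)/q}.
$$
At $q=0$ all formulas are read by continuity, so $\Lambda_*(0)=e$.

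**Theorem** (Huang [7, Theorem 1.2]). *There are real-analytic functions $\kappa$ and $A_j$, $j\ge2$, on $(-1,\infty)$ such that, for every compact $Q\subset(-1,\infty)$ and every $L\ge2$,*
$$
\Lambda_*(q)-\lambda_N(q)=\sum_{j=2}^L\frac{A_j(q)}{(\log N+\kappa(q))^j}+O_{Q,L}\big((\log N)^{-L-1}\big) \tag{1}
$$
*as $N\to\infty$, uniformly for $q\in Q$. The first coefficients are*
$$
A_2=2\pi^2(1+q)\Lambda_*,\qquad A_3=0,\qquad A_4=-\frac{\pi^2}{3}(2q^2+5q+5)A_2. \tag{2}
$$
*The normalization $A_3=0$ determines $\kappa$ and all the $A_j$ uniquely.*

Our proof also gives the following bound. The growth of the coefficients is left open in [7, §8].

**Complement.** *For every compact $Q\subset(-1,\infty)$ there is $C_Q$ such that $|A_j(q)|\le C_Q^{\,j}\,j!$ for all $q\in Q$ and $j\ge2$.*

### Earlier work

De Bruijn [2] found the leading term of (1) for Carleman's inequality, $t=0$. According to Gao [5], Ackermans [1] extended this to Hardy's inequality, $t=1/p$. Gao [4, 5] proved weighted versions. Štampach [9] obtained higher-order terms at $p=2$ by spectral methods. Recently Gadjev [3] gave a direct proof of the order of magnitude $(\log N)^{-2}$ for $p>2$. To my knowledge, [7] contains the only previous proof of the full theorem.

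### What is new

Like de Bruijn and Huang, we compare a recurrence with a differential equation and sum the one-step errors $d_n$. The simplification comes from three observations.

1. Hölder's inequality gives the recurrence directly, as the exact flow of a Hölder continuous vector field followed by a translation. One use of the mean value theorem then bounds $d_n$ along the *whole* orbit, including the bottleneck and the singular endpoint (Lemma 3).
2. In a reciprocal coordinate, a single induction shows that $d_n$ is bounded and holomorphic on a slowly shrinking parameter domain (Lemma 4). We never differentiate the orbit with respect to a parameter, and we do not need its asymptotics.
3. Where the parameter is too large for the Taylor series of $d_n$ to be used, the bound in item 1 already implies the Taylor remainder estimate, to every order (Lemma 5). So no matching of regions is needed, and no prior estimate of $\Lambda_*-\lambda_N$.

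| Ingredient of [7] | Replacement |
|---|---|
| Boundary analysis, Lagrange equations and calibration (§2) | Hölder's inequality |
| Persistence of a step condition, sharp critical asymptotics and dyadic shells (Lemmas 3.2–3.3) | Only the soft Lemma 2 remains |
| Terminal layer and three-region transfer (Lemma 3.4, Proposition 5.2) | Lemma 3 |
| Abstract phase theorem, propagator bootstraps and two Faà di Bruno inductions (§4, Proposition 5.1) | Lemmas 4 and 5 |
| Weierstrass preparation, residues and root expansions (Proposition 5.3, §6) | One substitution |

Three ideas are taken from [7]: the barrier in Lemma 2, the shape of the domains in Lemma 4, and summing the Taylor coefficients of the $d_n$. Lemma 1 is in the spirit of Redheffer's recurrent inequalities [8]. The reciprocal coordinate is the classical one at a parabolic fixed point. No result of these papers is assumed.

### Standard tools

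Besides basic real and complex analysis, we use two classical facts.

Since $1/t-1/q=1$, the reverse Hölder inequality [6, §2.8] says that positive vectors $b,c$ of length $k$ satisfy
$$
\frac1k\sum_{i=1}^k b_ic_i\ge P_{-q}(b)\,P_t(c), \tag{3}
$$
with equality when $c_i$ is proportional to $b_i^{-1-q}$. At $q=0$ this is the AM–GM inequality.

Let $B$ and $\Psi$ be holomorphic near $0$, with $\Psi(0)\ne0$, and let $Z$ be the local inverse of $\xi\mapsto\xi/\Psi(\xi)$. Lagrange's inversion formula says that
$$
[z^j]\,B(Z(z))=\frac1j\,[\xi^{j-1}]\,B'(\xi)\Psi(\xi)^j\qquad(j\ge1), \tag{4}
$$
where $[z^j]$ denotes the coefficient of $z^j$.

## 2. The recurrence

Put
$$
a=(1+q)^{-1/q}\in(0,1),\qquad \mu_*=\frac a{1+q}=\frac1{\Lambda_*},\qquad
\varphi(u)=\frac{u(1-u^q)}q,\qquad g=\mu_*-\varphi,
$$
with $\varphi(0)=0$. Direct calculation gives
$$
g(a)=g'(a)=0,\qquad g''(u)=a^{-1}(u/a)^{q-1}>0. \tag{5}
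$$
Thus on $[0,1]$ we have $0\le\varphi\le\mu_*$, and $g$ vanishes only at $a$.

For $h\ge0$ let
$$
\Phi_h(u)=\big(e^{-h}u^{-q}+1-e^{-h}\big)^{-1/q}.
$$
This is a weighted power mean of $u$ and $1$, so it is strictly increasing in $u$ and maps $(0,1]$ into itself. Differentiation shows that it is the flow of $\varphi$:
$$
\partial_h\Phi_h(u)=\varphi(\Phi_h(u)),\qquad \Phi_0(u)=u. \tag{6}
$$
Let $h_n=\log(1+1/n)$ and $F_n=\Phi_{h_n}$. Then $F_n(u)=P_{-q}(u,\dots,u,1)$, with $n$ copies of $u$.

For a parameter $\mu=\mu_*+\delta\ge0$, define
$$
u_1=1-\mu,\qquad u_{n+1}=F_n(u_n)-\frac{\mu}{n+1}\quad\text{as long as }u_n>0. \tag{7}
$$
Each $u_n$ is at most $1$, and is continuous and strictly decreasing in $\mu$.

The functions $a,\varphi,\Phi$ are jointly analytic in $q>-1$, $u>0$, $h\ge0$. This includes $q=0$, because each quantity that is divided by $q$ in $\log a$, $\varphi$ or $\log\Phi$ vanishes there. By (6),
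$$
\Phi_h(u)=u+h\varphi(u)+h^2\rho(q,u,h) \tag{8}
$$
with $\rho$ analytic. Since $1/(n+1)=h_n+O(n^{-2})$, it follows that
$$
u_n-u_{n+1}=h_n\big(\delta+g(u_n)\big)+O(n^{-2}). \tag{9}
$$
For fixed $q$ and $\delta$, this is uniform in $u_n\in[a,1]$. For large $n$, it is also uniform for $(q,\delta,u_n)$ in a small complex neighbourhood of any point $(q_0,0,a(q_0))$ with $q_0>-1$.

**Lemma 1.** *For $\mu=1/\lambda_N(q)$ we have $u_1,\dots,u_{N-1}>0$ and $u_N=0$.*

*Proof.* Put $M_n=P_t(x_1,\dots,x_n)$ and $D_n=\sum_{k\le n}(x_k-\mu M_k)$. We claim that, for any $\mu$ with $u_1,\dots,u_{n-1}>0$,
$$
\min_{x_1,\dots,x_n>0}D_n/M_n=nu_n .
$$
This is clear for $n=1$. Suppose it holds for $n$, and that $u_n>0$. Since $M_{n+1}=P_t(M_n,\dots,M_n,x_{n+1})$, inequality (3) gives
$$
D_{n+1}\ge nu_nM_n+x_{n+1}-\mu M_{n+1}\ge\big((n+1)F_n(u_n)-\mu\big)M_{n+1}=(n+1)u_{n+1}M_{n+1}.
$$
Equality holds if a minimizer for $n$ is extended by $x_{n+1}=u_n^{1+q}M_n$. This proves the claim.

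Consequently, if some $\mu=\mu_N$ gives $u_1,\dots,u_{N-1}>0$ and $u_N=0$, then $D_N\ge0$ with equality attained. That is, $\mu_N=1/\lambda_N$.

We construct $\mu_N$ by induction, starting with $\mu_1=1$. On $[0,\mu_N)$ the values $u_1,\dots,u_N$ are positive, so $u_{N+1}$ is defined and continuous. It equals $1$ at $\mu=0$ and tends to $F_N(0+)-\mu_N/(N+1)$ as $\mu\uparrow\mu_N$. It suffices to show that this limit is negative.

For $q\ge0$ we have $F_N(0+)=0$. For $q<0$, the bound $M_n\le n^{-1/t}x_n$ gives $\lambda_N\le N^{-1/t}$, and hence
$$
(N+1)F_N(0+)=(N+1)^{1/t}<N^{1/t}\le\mu_N. \qquad\square
$$

**Lemma 2.** *Fix $q>-1$ and let $\delta=0$. Then $w_n=u_n-a$ is positive for all $n$, tends to $0$, and satisfies $w_n\ge n^{-o(1)}$.*

*Proof.* The function $f(x)=(1-qx)^{-1/q}$ has $f(0)=f'(0)=1$ and $f''=(1+q)(1-qx)^{-2-1/q}>0$. So $f(x)>1+x$ for $0<x\le1/(1+q)$. Hence
$$
1=af\Big(\frac1{1+q}\Big)>a+\mu_*,\qquad
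F_n(a)=af\Big(\frac1{(1+q)(n+1)}\Big)>a+\frac{\mu_*}{n+1}.
$$
Thus $w_1>0$, and inductively $w_{n+1}>F_n(u_n)-F_n(a)>0$.

The orbit therefore stays in $[a,1]$. Summing (9) shows first that the nonnegative series $\sum h_ng(u_n)$ converges, and then that $u_n$ converges. Since $\sum h_n=\infty$, the limit is a zero of $g$, so it is $a$.

Finally, (8) and $\varphi'(a)=0$ give $F_n'=1+o(1/n)$ on $[a,u_n]$. So $w_{n+1}\ge(1-o(1/n))\,w_n$. Multiplying these inequalities gives $w_n\ge n^{-o(1)}$. $\square$

By Lemmas 1 and 2 and monotonicity in $\mu$,
$$
\delta_N:=1/\lambda_N-\mu_*\in(0,1).
$$
Define the passage integral and the one-step errors by
$$
I(q,\delta)=\int_0^{1-\mu}\frac{du}{\delta+g(u)},\qquad
d_n(q,\delta)=\int_{u_{n+1}}^{u_n}\frac{du}{\delta+g(u)}-h_n .
$$
The integrals are oriented, so the orbit need not be monotone. By Lemma 1 they telescope to the exact identity
$$
\log N=I(q,\delta_N)-\sum_{n<N}d_n(q,\delta_N). \tag{10}
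$$
We now expand the two terms on the right.

## 3. The sum of the errors

From now on, fix $q_0>-1$ and put $\ell_n=1+\log n$. Constants may depend on $q_0$. They are independent of $n$ and $N$, and of $q$ in a small neighbourhood of $q_0$.

**Lemma 3 (real bound).** *Let $0<\alpha<\min(1,1+q_0)$. For real $q$ near $q_0$ and all $n<N$,*
$$
|d_n(q,\delta_N)|\le C\,n^{-1-\alpha}/\delta_N .
$$

*Proof.* For $q\ge\alpha-1$ and $0<u\le1$,
$$
|\varphi'(u)|=\Big|\int_u^1s^{q-1}\,ds-u^q\Big|\le\int_u^1s^{\alpha-2}\,ds+u^{\alpha-1}\le Cu^{\alpha-1}.
$$
So $\varphi$ is $\alpha$-Hölder on $[0,1]$. By the mean value theorem there is $y$ between $u_n$ and $u_{n+1}$ such that $d_n+h_n=(u_n-u_{n+1})/(\delta_N+g(y))$. Using $\delta_N+g=\mu-\varphi$ together with (6) and (7), we get
$$
\big(\delta_N+g(y)\big)\,d_n=\mu\Big(\frac1{n+1}-h_n\Big)+\int_0^{h_n}\big(\varphi(y)-\varphi(\Phi_h(u_n))\big)\,dh .
$$
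Since $0\le\varphi\le\mu\le1$, the points $y$ and $\Phi_h(u_n)$ of $[0,1]$ both lie within $1/n$ of $u_n$. So the right side is $O(n^{-1-\alpha})$. As $g(y)\ge0$, the lemma follows. $\square$

**Lemma 4 (complex bound).** *There are $\varepsilon,C>0$ such that every $d_n$ extends holomorphically to*
$$
\Omega_n=\{(q,\delta)\in\mathbb C^2:\ |q-q_0|<\varepsilon,\ |\delta|<\varepsilon/\ell_n^2\},
$$
*and $|d_n|\le C\ell_n^2/n^2$ there.*

*Proof.* We run (7) with complex parameters, and take the integral in $d_n$ along the straight segment. Put $w_n=u_n-a$ and $v_n=2a/w_n$, where $a=a(q)$.

*One step.* Suppose that, for a large number $R$,
$$
|q-q_0|\le1/R,\qquad |v_n|\ge R,\qquad |v_n|^2\big(|\delta|+1/n\big)\le1/R. \tag{11}
$$
Then $w_n$, $\delta$ and $1/n$ are small, so the step (7) is holomorphic and (9) applies. Put $G=\delta+g(u_n)$. By (5) and (9), with implied constants independent of $R$,
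$$
G=\frac{w_n^2}{2a}\big(1+O(1/R)\big),\qquad u_n-u_{n+1}=h_nG\,\big(1+O(|v_n|^2/n)\big).
$$
Hence $w_{n+1}=w_n(1+O(1/R))$, and
$$
v_{n+1}-v_n=\frac{2a\,(u_n-u_{n+1})}{w_nw_{n+1}}=h_n\big(1+O(1/R)\big).
$$
The segment from $u_n$ to $u_{n+1}$ has length $O(|G|/n)$, and $g'$ is bounded near $a$. So $\delta+g=G\,(1+O(1/n))\ne0$ on this segment, and
$$
d_n+h_n=h_n\big(1+O(|v_n|^2/n)\big).
$$
We can therefore fix $R\ge2$ so large that (11) implies
$$
|v_{n+1}-v_n-h_n|\le h_n,\qquad |d_n|\le C|v_n|^2/n^2, \tag{12}
$$
with $v_{n+1}$ and $d_n$ holomorphic in $(q,\delta,v_n)$.

*The start.* By Lemma 2, $v_n(q_0,0)$ tends to $+\infty$ and is at most $n^{o(1)}$. So we can fix $m$ such that $V=v_m(q_0,0)+1$ satisfies
$$
V\ge R+2,\qquad V^2/m\le1/(2R).
$$
At $(q_0,0)$ the points $u_1,\dots,u_m$ lie in $(a,1]$, where $g>0$. Hence, for a small $\varepsilon\le1/(2RV^2)$, the functions $d_1,\dots,d_{m-1}$ and $v_m$ are holomorphic and bounded on $\Omega_1$, with $|v_m-v_m(q_0,0)|\le1$. In particular $\operatorname{Re}v_m\ge R$ and $|v_m|\le V$ there.

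*The induction.* We claim that, for $n\ge m$, the function $v_n$ is holomorphic on $\Omega_n$ and satisfies
$$
|v_n-v_m-\log(n/m)|\le\log(n/m). \tag{13}
$$
This is trivial for $n=m$. If it holds for $n$, then $\operatorname{Re}v_n\ge\operatorname{Re}v_m\ge R$. Also, since $V\ge4$,
$$
|v_n|\le V+2\log(n/m)\le V\min\big(\ell_n,\sqrt{n/m}\,\big).
$$
So $|v_n|^2(|\delta|+1/n)\le V^2\varepsilon+V^2/m\le1/R$, and (11) holds on $\Omega_n$. Now (12) gives (13) for $n+1$ on $\Omega_{n+1}\subset\Omega_n$. It also gives $|d_n|\le CV^2\ell_n^2/n^2$ on $\Omega_n$. $\square$

Write $d_n=\sum_{j\ge0}d_{n,j}(q)\,\delta^j$ on $\Omega_n$. Cauchy's estimate gives
$$
|d_{n,j}(q)|\le C\varepsilon^{-j}\,\ell_n^{2j+2}\,n^{-2}, \tag{14}
$$
with $C$ independent of $j$. So each series
$$
\tau_j(q)=\sum_{n\ge1}d_{n,j}(q)
$$
converges uniformly on $|q-q_0|<\varepsilon$. Its sum is holomorphic there, and real for real $q$.

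**Lemma 5.** *For every $L\ge1$, uniformly in $N$ and in real $q$ near $q_0$,*
$$
\sum_{n<N}d_n(q,\delta_N)=\sum_{j<L}\tau_j(q)\,\delta_N^j+O_L\big(\delta_N^L+N^{-1/2}\big).
$$

*Proof.* Let $n<N$ and put $x=\delta_N\ell_n^2/\varepsilon$. We claim that, whatever the size of $x$,
$$
\Big|d_n(q,\delta_N)-\sum_{j<L}d_{n,j}\,\delta_N^j\Big|\le C_L\,\frac{\ell_n^2}{n^{1+\alpha}}\,x^L. \tag{15}
$$
If $x\le1/2$, bound the tail of the Taylor series by (14). If $x>1/2$, bound each term on the left separately, by Lemma 3 and (14). This gives
$$
C\,\frac{\ell_n^2}{n^{1+\alpha}}\,\big(x^{-1}+1+x+\dots+x^{L-1}\big),
$$
and the bracket is $O_L(x^L)$. This proves (15).

Now sum (15) over $n<N$. The total is $O_L(\delta_N^L)$, because $\sum\ell_n^{2L+2}n^{-1-\alpha}$ converges. By (14), replacing $\sum_{n<N}d_{n,j}$ by $\tau_j$ costs $O_L(N^{-1/2})$. $\square$

## 4. The passage integral

**Lemma 6.** *There are functions $E$ and $H$, holomorphic near $(q_0,0)$ and real at real points, such that for real $q$ near $q_0$ and small $\delta>0$,*
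$$
I(q,\delta)=\frac{\pi E(q,-\delta)}{\sqrt\delta}+H(q,\delta).
$$
*Moreover,*
$$
E(q,z)=\sqrt{2a}\,\Big(1+\frac{(q-1)(2q+1)}{12a}\,z+O(z^2)\Big).
$$

*Proof.* We suppress $q$ from the notation. By (5),
$$
g(a+w)=\frac{w^2}{2a}\,k(w),\qquad k(w)=1+\frac{q-1}{3a}\,w+\frac{(q-1)(q-2)}{12a^2}\,w^2+\cdots.
$$
The map $w\mapsto s=w\sqrt{k(w)/(2a)}$ has a local inverse $W(s)$, jointly holomorphic in $(q,s)$, and $g(a+W(s))=s^2$. Define $E$ by
$$
E(s^2)=\tfrac12\big(W'(s)+W'(-s)\big).
$$
Then $E(0)=\sqrt{2a}$. By (4),
$$
E'(0)=[w^2]\Big(\frac{2a}{k(w)}\Big)^{3/2}
=\frac{(2a)^{3/2}}{a^2}\Big(\frac{5(q-1)^2}{24}-\frac{(q-1)(q-2)}8\Big)
=\sqrt{2a}\;\frac{(q-1)(2q+1)}{12a}.
$$

By Lemma 2, $0<a<1-\mu_*$. Fix a small $r>0$ and split $I$ at the points $a+W(\pm r)$. Substituting $u=a+W(s)$, the middle part becomes
$$
\int_{-r}^r\frac{E(s^2)}{s^2+\delta}\,ds
=\frac{\pi E(-\delta)}{\sqrt\delta}-2E(-\delta)\,\frac{\arctan(\sqrt\delta/r)}{\sqrt\delta}
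+\int_{-r}^r\frac{E(s^2)-E(-\delta)}{s^2+\delta}\,ds .
$$
The second term is even in $\sqrt\delta$, and the last integrand is a divided difference of $E$. So the last two terms are holomorphic in $(q,\delta)$ near $(q_0,0)$.

The two outer parts have endpoints holomorphic in $(q,\delta)$, and at $(q_0,0)$ their denominators are positive on the closed intervals of integration. Rescale each interval affinely to $[0,1]$. The integrands are then holomorphic in $(q,\delta)$ near $(q_0,0)$ and jointly continuous in all variables. At $u=0$ this uses only that $\varphi(u)\to0$ uniformly for complex $q$ near $q_0$. So the outer parts are holomorphic too. $\square$

## 5. Proof of the theorem and the complement

**The equation for $\delta_N$.** By Lemma 5 the sum in (10) is bounded. Since $I(q,\delta_N)\le1/\delta_N$, it follows that $\delta_N\to0$, uniformly for $q$ near $q_0$. Put $\xi_N=\sqrt{\delta_N}$. By Lemmas 5 and 6, identity (10) becomes
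$$
\log N=\frac{\pi E(-\xi_N^2)}{\xi_N}+H(\xi_N^2)-\sum_{j<L}\tau_j\,\xi_N^{2j}+O_L\big(\xi_N^{2L}+N^{-1/2}\big). \tag{16}
$$
In particular $\xi_N\asymp1/\log N$, so the term $N^{-1/2}$ can be dropped.

Define $\kappa=\tau_0-H(0)$ and $X=\log N+\kappa$. Define also the formal power series
$$
\Psi(\xi)=\sum_{k\ge0}\psi_k\xi^k:=\pi E(-\xi^2)+\xi\Big(\kappa+H(\xi^2)-\sum_{j\ge0}\tau_j\,\xi^{2j}\Big).
$$
The functions $\kappa$ and $\psi_k$ are real-analytic in $q$ near $q_0$, and
$$
\psi_0=\pi\sqrt{2a},\qquad\psi_1=0,\qquad\psi_2=-\psi_0\,\frac{(q-1)(2q+1)}{12a}.
$$

**Inversion.** Let $\Psi_L$ be the truncation of $\Psi$ at degree $L$. Then (16) gives $X\xi_N=\Psi_L(\xi_N)+O(\xi_N^{L+1})$, and so
$$
\frac1X=\frac{\xi_N}{\Psi_L(\xi_N)}+O(X^{-L-2}).
$$
The local inverse $Z_L(z)$ of $\xi\mapsto\xi/\Psi_L(\xi)$ is jointly holomorphic in $(q,z)$. Hence $\xi_N=Z_L(1/X)+O(X^{-L-2})$, uniformly for $q$ near $q_0$. By the definition of $\delta_N$,
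$$
\Lambda_*-\lambda_N=B(\xi_N),\qquad B(\xi)=\frac{\Lambda_*^2\,\xi^2}{1+\Lambda_*\xi^2}.
$$
Expanding $B(Z_L(z))$ by (4) gives (1) near $q_0$, with the real-analytic coefficients
$$
A_j=\frac{2\Lambda_*^2}{j}\;[\xi^{j-2}]\,\frac{\Psi(\xi)^j}{(1+\Lambda_*\xi^2)^2}. \tag{17}
$$
Here $\Psi$ may replace $\Psi_L$ because $j\le L$, so the coefficients do not depend on $L$.

**The first coefficients.** Since $a\Lambda_*=1+q$, formula (17) gives
$$
A_2=\Lambda_*^2\psi_0^2=2\pi^2(1+q)\Lambda_*,\qquad A_3=2\Lambda_*^2\psi_0^2\psi_1=0,
$$
and
$$
\frac{A_4}{A_2}=2\psi_0\psi_2-\Lambda_*\psi_0^2=-\frac{\pi^2}3(q-1)(2q+1)-2\pi^2(1+q)=-\frac{\pi^2}3(2q^2+5q+5).
$$
This proves (2).

**Uniqueness and globalization.** Fix $q$. Any expansion (1) with $A_3=0$ implies
$$
\Lambda_*-\lambda_N=\frac{A_2}{(\log N)^2}-\frac{2\kappa A_2}{(\log N)^3}+O\big((\log N)^{-4}\big).
$$
This determines $A_2$, which is nonzero by (2), and hence $\kappa$. Then (1) determines the remaining $A_j$ successively.

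The functions constructed near different points $q_0$ therefore agree on overlaps, and define real-analytic functions on $(-1,\infty)$. A finite cover of $Q$ gives the uniformity in (1). This proves the theorem. $\square$

**Proof of the complement.** We have $\ell_n^k\le2^kk!\,e^{\ell_n/2}=2^kk!\sqrt{en}$, so (14) gives
$$
|\tau_j|\le C\,(4/\varepsilon)^j\,(2j+2)!.
$$
Now $\tau_j$ enters $\Psi$ in degree $2j+1$, and $E$ and $H$ are holomorphic. So there is $K$ with $|\psi_k|\le K^{k+1}k!$ for all $k$ and all $q$ near $q_0$. After enlarging $K$, the coefficients of $(1+\Lambda_*\xi^2)^{-2}$ obey the same bound.

The coefficient extracted in (17) is a sum of $\binom{2j-2}{j}\le4^j$ products of $j+1$ such coefficients, whose indices $k_i$ add up to $j-2$. Since $\prod k_i!\le(j-2)!$, each product has modulus at most $K^{2j-1}(j-2)!$. A finite cover of $Q$ completes the proof. $\square$
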